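\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for attractors of retarded SPDEs]
{Sharp conditions for pathwise solutions and attractors of retarded SPDEs with time smooth diffusion coefficients}
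\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study retarded stochastic evolution equations driven by a Hilbert-valued Brownian motion, whose diffusion coefficient is regular in time along every continuous path. Bessaih, Garrido-Atienza and Schmalfu{\ss} obtained a random attractor when the time lag is small and the diffusion coefficient is bounded, is smoothing in space and has a bounded time derivative. We remove all of these restrictions. A random dynamical system is generated under a Dini condition of order $1/2$ in time, and this condition cannot be weakened. For diffusion coefficients of sublinear growth there is a random attractor for every time lag, as soon as the linear part dominates the drift. For diffusion coefficients of linear growth we give a criterion which is optimal up to an absolute factor for all values of the parameters, and exactly optimal as the growth rate of the diffusion coefficient tends to zero. For scalar noise the critical constant is $2\Gamma(3/4)/\Gamma(1/4)$. In particular, exponential stability in mean square does not imply the existence of a random attractor. Under global Lipschitz conditions the attractor has finite fractal dimension.
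\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine when the retarded stochastic equation
\begin{equation}\label{eq}
\left\{
\begin{aligned}
du&=(Au(t)+F(u_t))\,dt+G(u_t)\,dW(t),\qquad&& t\ge0,\\
u(t)&=\xi(t),&& t\in[-\mu,0],
\end{aligned}
\right.
\end{equation}
generates a random dynamical system with a random attractor. The equation is posed in a separable Hilbert space $H$. The operator $-A$ is self-adjoint, with compact inverse and smallest eigenvalue $\lambda>0$, and $W$ is a Brownian motion in a separable Hilbert space $U$ with trace class covariance $Q\ne0$. The segment $u_t(s)=u(t+s)$ is an element of $C_\mu=C([-\mu,0];H)$.

A delay in the diffusion coefficient can rule out a continuous flow on $C_\mu$, as Mohammed \cite{Mo} showed for $du=u(t-1)\,dW$. One may then work on a random family of phase spaces, see \cite{GRS}, or assume that $t\mapsto G(u_t)$ is more regular than $u$, as Mohammed and Scheutzow \cite{MS} did in finite dimensions. For \eqref{eq} the second approach is due to Bessaih, Garrido-Atienza and Schmalfu{\ss} \cite{BGS}, whose paper is our starting point. They assume that $\frac{d}{dt}G(u_t)=K(u_t)$ for every continuous $u$, that $F,G,K$ are Lipschitz continuous, and that $G$ takes values in $L(U;D((-A)^\nu))$ for some $\nu>0$. They obtain a random attractor if, in addition, $G$ and $K$ are bounded and
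\begin{equation}\label{old}
\mu<\frac1\lambda\log\frac{\lambda}{C_F},
\end{equation}
where $C_F$ is the rate of linear growth of $F$.

Several later papers treat related equations. Cong, Duc and Hong \cite{CDH} construct attractors for delay equations in $\RR^d$ driven by a noise of H\"older exponent larger than $1/2$. Their diffusion coefficient is either bounded or has a small Lipschitz constant, and a restriction of the form \eqref{old} is still imposed. Blessing Neam\c{t}u and Seitz \cite{BS} consider rough evolution equations without delay. Zhang, Zhang and Huang \cite{ZZH} use a dissipativity condition independent of the time lag for a rough lattice equation, whose diffusion coefficient is bounded and contains no delay. Hu and Caraballo \cite{HC} estimate the dimension of the attractor for a retarded equation that can be conjugated to a random one. We are not aware of a result which removes \eqref{old} for a nonlinear delayed diffusion coefficient, or which identifies the admissible growth of such a coefficient.

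We shall allow $F$, $G$ and $K$ to grow linearly, with rates $C_F$, $C_G$ and $C_K$, and we shall not require any smoothing in space. Our main result, Theorem \ref{main}, gives a random attractor whenever
\begin{equation}\label{new}
C_F+\gamma_Q\sqrt{C_GC_K}+c_0\,C_G\sqrt{\lambda\,\tr Q\,\log(e+\lambda\mu)}<\lambda .
\end{equation}
Here $c_0$ is an absolute constant and $\gamma_Q$ depends only on $Q$. For a standard scalar Brownian motion
\[
\gamma_Q=\frac{2\,\Gamma(3/4)}{\Gamma(1/4)}=0.6759\ldots
\]
If $G$ is bounded, or merely sublinear, then $C_G$ may be taken arbitrarily small. In that case the condition $C_F<\lambda$, which is already needed when $G=0$, suffices for every time lag and without a bound on $K$. Under the Lipschitz assumptions of \cite{BGS} the attractor has finite fractal dimension. Moreover, the existence of $K$ can be replaced by a modulus of continuity $m$ for $t\mapsto G(u_t)$ with
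\begin{equation}\label{dini}
\int_0^1\frac{m(h)}{h^{3/2}}\,dh<\infty .
\end{equation}

These conditions are optimal in the following sense. For every modulus violating \eqref{dini} there is an equation without a continuous flow. The first two terms of \eqref{new} describe the exact borderline as $C_G\to0$ with $C_GC_K$ fixed. For scalar noise, \eqref{new} is optimal up to an absolute factor for all values of the parameters. We do not determine the best value of $c_0$, nor the exact borderline when $C_G$ is not small. The term $\sqrt{C_GC_K}$ cannot be seen in moment estimates: there are equations beyond the borderline which are exponentially stable in mean square and have no random attractor. That bounded sets may expand although single trajectories do not is known for Brownian flows, see Dimitroff and Scheutzow \cite{DS}.

The method rests on the observation that an attractor has to control all initial conditions at once, including those which happen to fit the future of the noise. We therefore compare the noise term with the largest value of $\int g\,dW$ over all, possibly anticipating, integrands of given size and time regularity. This supremum grows linearly in time and has small Gaussian fluctuations. Its growth rate is added to $C_F$ in a pathwise version of Halanay's argument \cite{Ha}. For the converse we include in the equation a horseshoe which reads the optimal integrand off the initial condition. Some of our tools are borrowed. We use the forward integral of Russo and Vallois \cite{RV} together with the Besov regularity of Brownian paths, see \cite{HV}, and see \cite{FS} for Young integration on the Besov scale. We write the stochastic convolution in terms of increments, as Pronk and Veraar \cite{PV} do. The dimension estimate is the usual covering argument based on a smoothing property, see for instance \cite{SZ}. The computation of $\gamma_Q$ starts from a decomposition into level sets as in Chan and Esedo\={g}lu \cite{CE}.

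The paper is organized as follows. In Section 2 we state the assumptions, construct the random dynamical system and give examples. In Section 3 we prove the existence of the attractor and the finiteness of its dimension. Section 4 contains the counterexamples and the computation of the critical constant.

\section{Pathwise solutions}

We first recall the basic notion, see \cite{Ar}.

\begin{definition}
Let $(\theta_t)_{t\in\RR}$ be a measurable flow of measure preserving maps on a probability space $(\Omega,\fF,\PP)$. A continuous random dynamical system on $C_\mu$ is a measurable map $\phi:\RR^+\times\Omega\times C_\mu\to C_\mu$, continuous in its last argument, such that $\phi(0,\omega,\xi)=\xi$ and
\[
\phi(t+\tau,\omega,\xi)=\phi(t,\theta_\tau\omega,\phi(\tau,\omega,\xi))\qquad\text{for all }t,\tau\ge0,\ \omega\in\Omega,\ \xi\in C_\mu .
\]
\end{definition}

We denote by $|\cdot|$ the norms of $H$ and $U$, by $\|\cdot\|$ that of $L(U;H)$ and by $\|\cdot\|_\mu$ that of $C_\mu$. We put $q=\tr Q$. The letter $c$ stands for absolute constants, and $C$ for constants which may depend on the data. Let $S$ be the semigroup generated by $A$, and let $(e_k)$ be an orthonormal basis with $-Ae_k=\lambda_ke_k$ and $\lambda_1=\lambda$. The space $H$ may be finite dimensional.

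Let $m:\RR^+\to\RR^+$ be continuous, concave and nondecreasing, with $m(0)=0$. In this section and the next we assume \eqref{dini}. On $F:C_\mu\to H$ and $G:C_\mu\to L(U;H)$ we impose two conditions. In both, $s\le t$ and $u,v\in C([s-\mu,t];H)$ are arbitrary, and $|||\cdot|||$ is the supremum norm on $[s-\mu,t]$.

\smallskip
\noindent{\bf(H1)} For every $R>0$ there is $L_R$ such that, if $|||u|||,|||v|||\le R$,
\begin{align*}
|F(u_t)-F(v_t)|+\|G(u_t)-G(v_t)\|&\le L_R\,|||u-v|||,\\
\|G(u_t)-G(v_t)-G(u_s)+G(v_s)\|&\le L_R\,m(t-s)\,|||u-v|||.
\end{align*}

\noindent{\bf(H2)} There are $R_0,C_F,C_G,C_K>0$ such that, with $N=R_0\vee|||u|||$,
\[
|F(u_t)|\le C_FN,\qquad\|G(u_t)\|\le C_GN,\qquad\|G(u_t)-G(u_s)\|\le C_K\,m(t-s)N .
\]

If $L_R$ does not depend on $R$, we say that (H1) holds \emph{globally}. In that case (H2) follows by taking $v=0$. The Lipschitz assumptions of \cite{BGS} imply (H1) globally with $m(h)=h$.

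Next we describe the noise. Let $\PP$ be the Wiener measure with covariance $Q$ on the space of continuous paths $\omega:\RR\to U$ with $\omega(0)=0$, and let $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Every $\theta_t$ with $t\ne0$ is ergodic. For dyadic $h$, that is, $h=2^{-n}$ with $n\in\ZZ$, put
\[
D_h\omega(r)=\frac{\omega(r+h)-\omega(r)}h,\qquad
\nN_{s,t}(\omega)=\sup_{h\le1}h^{1/2}\|D_h\omega\|_{L^4(s,t;U)} .
\]
Let $\Omega$ be the $\theta$-invariant Borel set on which $\nN_{-k,k}<\infty$ for all $k$. We shall integrate functions $g:[s,t]\to L(U;H)$ satisfying
\begin{equation}\label{class}
\|g(r)\|\le a,\qquad\|g(r)-g(r')\|\le b\,m(|r-r'|)\qquad\text{for }r,r'\in[s,t].
\end{equation}

\begin{lemma}\label{integral}
{\rm(i)} $\nN_{s,t}$ has moments of all orders. In particular $\PP(\Omega)=1$.

{\rm(ii)} For $\omega\in\Omega$ the limit along dyadic $h$
\[
\int_s^tg\,d\omega:=\lim_{h\to0}I_h,\qquad I_h=\int_s^tg(r)D_h\omega(r)\,dr,
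\]
exists uniformly for $g$ satisfying \eqref{class}. It is linear in $g$ and additive in the interval, and it equals $\int_{s-\tau}^{t-\tau}g(\tau+\cdot)\,d\theta_\tau\omega$ for every $\tau$. If $t-s\le1$, then
\begin{equation}\label{young}
\Big|\int_s^tg\,d\omega\Big|\le C(a+b)\,\nN_{s,t+1}(\omega)\,(t-s)^{1/4}.
\end{equation}

{\rm(iii)} Let $s\ge0$, and let $g$ be adapted to the usual augmentation $(\fF_r)$ of the Brownian filtration and satisfy \eqref{class} with random $a,b$. Then $\int_s^tg\,d\omega$ is $\fF_t$-measurable and agrees almost surely with the It\^o integral.
\end{lemma}

\begin{proof}
(i) We may take $s,t\in\ZZ$. The mean of $h^2\int_s^t|D_h\omega|^4dr$ does not depend on $h$. Cut $[s,t]$ into intervals of length $h$. The contribution of each has the law of $h$ times a fixed variable with all moments. The even contributions are independent, and so are the odd ones. By the Marcinkiewicz--Zygmund inequality the centered integral has $L^p(\PP)$-norm at most $C_ph^{1/2}$, which is summable over dyadic $h\le1$.

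(ii) Since $2D_{2h}\omega(r)=D_h\omega(r)+D_h\omega(r+h)$, for $h\le t-s$ we have
\[
2(I_h-I_{2h})=\int_{s+h}^t(g(r)-g(r-h))D_h\omega\,dr+\int_s^{s+h}g(r)D_h\omega\,dr-\int_t^{t+h}g(r-h)D_h\omega\,dr .
\]
Let $h_0$ be the largest dyadic number not exceeding $t-s$. Then $|I_{h_0}|+\sum_{h<h_0}|I_h-I_{2h}|$ is bounded by
\begin{equation}\label{tele}
a\int_s^t|D_{h_0}\omega|+\sum_{h<h_0}\Big((a\wedge b\,m(h))\int_s^t|D_h\omega|+a\int_{[s,s+h]\cup[t,t+h]}|D_h\omega|\Big).
\end{equation}
For $h\le1$ and an interval $J\subset[s,t+1]$, H\"older's inequality gives $\int_J|D_h\omega|\le|J|^{3/4}h^{-1/2}\nN_{s,t+1}$. Moreover $\sum_{h\le1}m(h)h^{-1/2}<\infty$ by \eqref{dini}. This proves the uniform convergence and \eqref{young}. The other properties hold for every $I_h$.

(iii) By the stochastic Fubini theorem and localization, $I_h$ is the It\^o integral over $[s,t+h]$ of the adapted process $r\mapsto h^{-1}\int_{[r-h,r]\cap[s,t]}g$. This process converges to $g\one_{[s,t]}$ in $L^2(dr)$ almost surely. Hence $I_h$ converges in probability to the It\^o integral.
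\end{proof}

Let $Y:\RR\to H$ vanish on $(-\infty,0]$ and be locally H\"older continuous with exponent $1/4$. Denote by $[Y]_{s,t}$ its H\"older seminorm on $[s,t]$. We define
\begin{equation}\label{conv}
\int_0^tS(t-r)\,dY(r):=\int_0^\infty(-A)S(\rho)\,(Y(t)-Y(t-\rho))\,d\rho .
\end{equation}
An integration by parts shows that the $k$-th coordinate of \eqref{conv} is the Stieltjes integral $\int_0^te^{-\lambda_k(t-r)}d\langle Y(r),e_k\rangle$. Therefore, with the obvious definition of the last term,
\begin{equation}\label{split}
\int_0^tS(t-r)\,dY(r)=S(t-s)\int_0^sS(s-r)\,dY(r)+\int_s^tS(t-r)\,dY(r).
\end{equation}

\begin{lemma}\label{convlemma}
Let $y(t)$ denote the integral \eqref{conv}. For $0\le s\le t$,
\begin{gather*}
|y(t)|\le5t^{1/4}[Y]_{0,t},\qquad|(-A)^{1/8}y(t)|\le9t^{1/8}[Y]_{0,t},\\
|y(t)-y(s)|\le14t^{1/8}(t-s)^{1/8}[Y]_{0,t}.
\end{gather*}
Furthermore,
\begin{equation}\label{CS}
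|y(t)|\le\Big(\int_0^\infty\frac{e^{-\lambda\rho}}{\rho}\,|Y(t)-Y(t-\rho)|^2\,d\rho\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The part $\rho>t$ of \eqref{conv} equals $S(t)Y(t)$. Since $|(-A)^\alpha S(\rho)|_{L(H)}\le\rho^{-\alpha}$ for $0\le\alpha\le2$, the first two estimates follow. The third follows from them, from \eqref{split} and from $|(S(\tau)-\mathrm{id})(-A)^{-1/8}|_{L(H)}\le\tau^{1/8}$. For a unit vector $w\in H$,
\[
\int_0^\infty\rho\,e^{\lambda\rho}|AS(\rho)w|^2d\rho=\sum_k\frac{\lambda_k^2}{(2\lambda_k-\lambda)^2}\langle w,e_k\rangle^2\le1 .
\]
Testing \eqref{conv} against $w$ and applying the Cauchy--Schwarz inequality gives \eqref{CS}.
\end{proof}

Inequality \eqref{CS} loses no constant: if $Y$ is $1$-Lipschitz it gives $|y(t)|\le1/\lambda$. This will be essential in Section 3.

By a \emph{pathwise solution} of \eqref{eq} we mean a continuous $u$ with $u_0=\xi$ and, for $t\ge0$,
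\begin{equation}\label{mild}
u(t)=S(t)\xi(0)+\int_0^tS(t-r)\,dY^u(r),\qquad Y^u(t)=\int_0^tF(u_r)\,dr+\int_0^tG(u_r)\,d\omega(r).
\end{equation}

\begin{theorem}\label{rds}
Assume \eqref{dini}, {\rm(H1)} and {\rm(H2)}. For all $\omega\in\Omega$ and $\xi\in C_\mu$ there is a unique global pathwise solution $u$, and $\phi(t,\omega,\xi)=u_t$ defines a continuous random dynamical system. For each $\xi$, the process $u$ is a version of the mild It\^o solution of \eqref{eq}.
\end{theorem}

\begin{proof}
Fix $T>0$ and put $\nN=1+\nN_{0,T+1}(\omega)$. Let $u,v\in C([-\mu,T];H)$ be bounded by $R$. By \eqref{young}, (H1) and (H2), for $t\le T$,
\begin{equation}\label{Yhol}
[Y^u]_{0,t}\le C\nN\Big(R_0\vee\sup_{[-\mu,t]}|u|\Big),\qquad[Y^u-Y^v]_{0,t}\le CL_R\,\nN\sup_{[-\mu,t]}|u-v| .
\end{equation}
For $u_0=\xi$ let $\tT u$ be the right-hand side of the first equation in \eqref{mild}, extended by $\xi$ to $[-\mu,0]$. It is continuous by Lemma \ref{convlemma}. For $\alpha\ge1$ put $\|u\|_{(\alpha)}=\sup_te^{-\alpha t^+}|u(t)|$. We use \eqref{split} with $s=(t-\alpha^{-1/2})^+$ and apply the first estimate of Lemma \ref{convlemma} to both terms. The first term vanishes if $s=0$, and otherwise $e^{\alpha s}=e^{\alpha t-\sqrt\alpha}\le\alpha^{-1/8}e^{\alpha t}$. Hence, if $u_0=\xi$ and $v_0=\tilde\xi$,
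\begin{align*}
\|\tT u\|_{(\alpha)}&\le\|\xi\|_\mu+C\nN\alpha^{-1/8}(R_0\vee\|u\|_{(\alpha)}),\\
\|\tT u-\tT v\|_{(\alpha)}&\le\|\xi-\tilde\xi\|_\mu+CL_R\,\nN\alpha^{-1/8}\|u-v\|_{(\alpha)} .
\end{align*}
Choose $\alpha_1$ with $C\nN\alpha_1^{-1/8}\le1/2$. The closed set of all $u$ with $u_0=\xi$ and $\|u\|_{(\alpha_1)}\le2(R_0\vee\|\xi\|_\mu)$ is mapped into itself and contains every solution. Its elements are bounded by some $R$. On this set $\tT$ is a contraction for $\|\cdot\|_{(\alpha_2)}$, where $\alpha_2=C(1+L_R)^8\nN^8$. This gives existence and uniqueness. For solutions $u,v$ bounded by $R$ it also gives
\begin{equation}\label{lip}
\sup_{[-\mu,T]}|u-v|\le2\exp\big(C(1+L_R)^8\nN^8\big)\|\xi-\tilde\xi\|_\mu .
\end{equation}

The Picard iterates starting from $t\mapsto\xi(t\wedge0)$ are measurable in $\omega$, and they are adapted by Lemma \ref{integral}(iii). The same is then true of $u$. As $\phi$ is continuous in $(t,\xi)$, it is jointly measurable. By \eqref{split} and Lemma \ref{integral}(ii), $u(\tau+\cdot)$ is the solution with data $\theta_\tau\omega$ and $u_\tau$, which is the cocycle property. Finally, the last integral in \eqref{mild} is an It\^o integral, so that every coordinate of \eqref{mild} is the corresponding coordinate of the mild It\^o equation.
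\end{proof}

\begin{example}
{\rm Let $\Psi:H\to L(U;H)$ be Lipschitz continuous. Let $k\in L^1(\RR)$ be supported in $[-\mu,0]$, with $\|k(\cdot+h)-k\|_{L^1}\le Cm(h)$. Then
\[
G(x)=\int_{-\mu}^0k(s)\Psi(x(s))\,ds
\]
satisfies (H1) globally, because $G(u_t)=\int k(r-t)\Psi(u(r))\,dr$. A constant kernel gives the example of \cite{BGS}. The kernels $k(s)=|s|^{-\alpha}$ with $0<\alpha<1/2$ are covered by $m(h)=h^{1-\alpha}$. As no smoothing in space is needed, we may take $H=L^2(\mathcal O)$, $U\hookrightarrow L^\infty(\mathcal O)$ and $\Psi(z)w=\psi(z(\cdot))w(\cdot)$, where $\mathcal O$ is a bounded domain and $\psi:\RR\to\RR$ is any Lipschitz function. The local form of (H1) also admits $G(x)=\Psi(\int k(s)x(s)\,ds)$, if $D\Psi$ is bounded and Lipschitz continuous.}
\end{example}

\section{Existence of random attractors}

A random variable $R\ge0$ is called \emph{tempered} if $\log^+R(\theta_t\omega)=o(|t|)$ as $t\to\pm\infty$, for every $\omega$. Let $\dD$ be the collection of nonempty closed random sets $D(\omega)\subset C_\mu$ which are contained in a centered ball of tempered radius.

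\begin{definition}
A compact random set $\aA\in\dD$ is a random attractor if $\phi(t,\omega,\aA(\omega))=\aA(\theta_t\omega)$ for all $t\ge0$ and $\omega$, and if
\[
\lim_{t\to\infty}{\rm dist}\big(\phi(t,\theta_{-t}\omega,D(\theta_{-t}\omega)),\aA(\omega)\big)=0\qquad\text{for all }D\in\dD\text{ and }\omega,
\]
where {\rm dist} is the Hausdorff semidistance in $C_\mu$.
\end{definition}

We use the following criterion of Flandoli and Schmalfu{\ss} \cite{FlS}, in the form stated in \cite{BGS}.

\begin{theorem}\label{abstract}
Let $\phi$ be a continuous random dynamical system. Suppose that some compact $B\in\dD$ is absorbing, that is, for all $D\in\dD$ and $\omega$ we have $\phi(t,\theta_{-t}\omega,D(\theta_{-t}\omega))\subset B(\omega)$ for large $t$. Then $\phi$ has a unique random attractor.
\end{theorem}

We begin by measuring the largest possible effect of the noise. Fix $a,b>0$. Let $\kK$ be the convex symmetric set of functions $g$ with values in $U=L(U;\RR)$ which satisfy \eqref{class} on the interval under consideration, and put
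\[
\Xi(s,t)=\sup_{g\in\kK}\int_s^t\langle g,d\omega\rangle .
\]
Clearly $\Xi(s,t)\le\Xi(s,r)+\Xi(r,t)$ for $s\le r\le t$. Testing against unit vectors of $H$, we see that $|\int_s^tg\,d\omega|\le\Xi(s,t)$ for every operator valued $g$ satisfying \eqref{class}. By Lemma \ref{integral}(ii) the integral is continuous on $\kK$ for the supremum norm. Thus $\Xi(s,t)$ is the supremum of countably many Wiener integrals, of variance at most $a^2q(t-s)$. The Gaussian concentration inequality \cite[Theorem 7.1]{Le} gives
\begin{equation}\label{conc}
\|\Xi(s,t)-\EE\,\Xi(s,t)\|_{L^p(\PP)}\le c\,a\sqrt{p\,q\,(t-s)},\qquad p\ge1 .
\end{equation}

For $m(h)=h$ and $a=b=1$ write $f(t)=\EE\,\Xi(0,t)$. This function is subadditive, and we define
\[
\gamma_Q=\lim_{t\to\infty}\frac{f(t)}t=\inf_{t>0}\frac{f(t)}t .
\]

\begin{lemma}\label{mean}
There is an absolute constant $c_1$ such that
\[
\EE\,\Xi(0,t)\le\Lambda t+c\,a\sqrt{qt}\qquad\text{for all }t>0,
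\]
where
\begin{equation}\label{Lambda}
\Lambda=\Lambda(a,b)=
\begin{cases}
\gamma_Q\sqrt{ab}&\text{if }m(h)=h,\\[1mm]
\displaystyle c_1\sqrt q\int_0^\infty\frac{a\wedge b\,m(h)}{h^{3/2}}\,dh\quad&\text{otherwise}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take expectations in \eqref{tele} and use $\EE|D_h\omega(r)|\le\sqrt{q/h}$. This gives the assertion with the second value of $\Lambda$, for every $m$.

Now let $m(h)=h$ and $a=b=1$. By the first part, $f(t)\le c\sqrt{qt}$ for $t\le1$. Let $f^0(t)$ be defined like $f(t)$, with $g$ required to vanish at both endpoints. Such functions can be concatenated, so $f^0$ is superadditive. Since $0<f^0\le f$, it follows that $0<f^0(t)\le\gamma_Qt$. Every $g\in\kK$ on $[0,t]$ extends to an element of $\kK$ on $[-1,t+1]$ which vanishes at the endpoints. Hence
\begin{equation}\label{glue}
\gamma_Qt\le f(t)\le f^0(t+2)+2f(1)\le\gamma_Qt+4f(1),
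\end{equation}
which proves the assertion for $t\ge1$. For general $a,b$, Brownian scaling gives $\EE\,\Xi(0,t)=a\sqrt{a/b}\,f(tb/a)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{fluct}
There is a random variable $X\ge0$ with $\|X\|_{L^p(\PP)}\le c\,a\sqrt{pq}$ for $p\ge1$ such that, for all $\omega\in\Omega$,
\[
\Xi(s,t)\le\Lambda(t-s)+X(\omega)(t-s)^{1/4},\qquad0\le s\le t\le1 .
\]
\end{lemma}

\begin{proof}
Let $X_n$ be the maximum of $(\Xi(I)-\Lambda2^{-n})^+$ over the dyadic intervals $I\subset[0,1]$ of length $2^{-n}$. By \eqref{conc} and Lemma \ref{mean}, $\|X_n\|_{L^p}\le c\,a\sqrt{pq}\,2^{n/p-n/2}$. Thus $X=2\sum_{n\ge0}2^{n/4}X_n$ has the stated moments for $p\ge8$, and hence for all $p$. Decompose $[s,t]$ into its maximal dyadic subintervals. There are at most two of each length, and none is longer than $t-s$. The claim follows from subadditivity, because by \eqref{young} the remainders left by finitely many of these intervals contribute an amount tending to zero.
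\end{proof}

In the rest of this section we take $a=C_G$ and $b=C_K$, and we assume that
\begin{equation}\label{cond}
C_F+\Lambda(C_G,C_K)+c_0\,C_G\sqrt{\lambda\,q\,\log(e+\lambda\mu)}<\lambda ,
\end{equation}
with an absolute constant $c_0\ge1$ to be fixed in the next proof. For $m(h)=h$ this is \eqref{new}. The change of time $t\mapsto\lambda t$ replaces $A,F,G,\mu,W$ by $A/\lambda$, $F/\lambda$, $G/\sqrt\lambda$, $\lambda\mu$, $\sqrt\lambda W(\cdot/\lambda)$, and divides both sides of \eqref{cond} by $\lambda$. It multiplies the dyadic steps of Section 2 by $\lambda$, which does not affect any of the arguments. In the proofs we may therefore suppose that $\lambda=1$. We put
\[
\Delta=1-C_F-\Lambda\in(0,1),\qquad\eps=\frac{\Delta}{8(1+\mu)} .
\]

\begin{lemma}\label{apriori}
There is a random variable $\zeta\ge0$ with $\EE\zeta<\eps$ such that, for all $t\ge0$, $\omega\in\Omega$ and $\xi\in C_\mu$,
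\begin{equation}\label{est}
\|\phi(t,\theta_{-t}\omega,\xi)\|_\mu\le2\max\Big\{R_0\sup_{\tau\ge0}\eE(\tau,\omega),\ \frac4\Delta\,\eE(t,\omega)\|\xi\|_\mu\Big\},
\end{equation}
where $\eE(\tau,\omega)=\exp\big(\int_{-\tau-1}^0\zeta(\theta_r\omega)\,dr-\eps\tau\big)$.
\end{lemma}

\begin{proof}
Let $u$ be the solution driven by $\omega$ which starts from $\xi$ at time $t_0\le0$. Let $Y$ be the corresponding function in \eqref{mild}, equal to zero before $t_0$. We have to estimate $\|u_0\|_\mu$. Consider the continuous nondecreasing function
\[
P(t)=\max\Big\{\frac4\Delta e^{\eps t_0}\|\xi\|_\mu,\ R_0e^{\eps t},\ \sup_{t_0\le r\le t}e^{\eps r}|u(r)|\Big\},\qquad t\ge t_0 .
\]
Then $R_0\vee|u(r)|\le e^{-\eps r}P(t)$ for $t_0-\mu\le r\le t$.

\emph{Step 1: increments of $Y$.} Put $Z=\sum_{i\ge0}e^{-i/8}X\circ\theta_{-i}$. Fix $r_0\in\RR$, and in Steps 1 and 2 write $Z$ for $Z(\theta_{r_0}\omega)$, assumed finite. Let $t\in[r_0,r_0+1]$ and $\rho>0$. The interval $[t-\rho,t]$ is covered by the intervals $[r_0-i,r_0-i+1]$ with $0\le i<\rho+1$. Lemma \ref{fluct} therefore gives
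\[
C_F\rho+\Xi(t-\rho,t)\le w(\rho):=(1-\Delta)\rho+2\rho^{1/4}e^{\rho/8}Z .
\]
If also $t\ge t_0$, then (H2) yields
\begin{equation}\label{incr}
|Y(t)-Y(t-\rho)|\le w(\rho)\,e^{-\eps(t-\rho-\mu)}P(t).
\end{equation}
This includes the case $t-\rho<t_0$, since the right-hand side increases with $\rho$.

Now let $s\le t$ belong to $[r_0,r_0+1]\cap[t_0,\infty)$, with $t-s\le\tau\le1$. Put $\rho_1=\rho\wedge(t-s)$ and apply \eqref{incr} on $[t-\rho_1,t]$ and, if $\rho>\rho_1$, on $[t-\rho,s]$. Since $w(\rho_1)\le(1+3Z)(\tau\rho)^{1/8}$, we get
\begin{align*}
e^{\eps t}|Y(t)-Y(t-\rho)|&\le e^{\eps(\rho+\mu)}\big[w(\rho_1)P(t)+w(\rho-\rho_1)P(s)\big]\\
&\le e^{\eps(\rho+\mu)}\big[(1-\Delta)\rho+4\rho^{1/4}e^{\rho/8}Z\big]P(s)\\
&\quad+e^{\eps(\rho+\mu)}(1+3Z)(\tau\rho)^{1/8}\,(P(t)-P(s)).
\end{align*}

\emph{Step 2: increments of $P$.} We insert this into \eqref{CS} and use Minkowski's inequality in $L^2(\rho^{-1}e^{-\rho}d\rho)$. In this space the function $(1-\Delta)\rho\,e^{\eps(\rho+\mu)}$ has norm
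\[
\frac{(1-\Delta)e^{\eps\mu}}{1-2\eps}\le(1-\Delta)e^{\Delta/2}\le1-\frac\Delta2 .
\]
The remaining functions of $\rho$ have norms bounded by an absolute constant, because $\eps(1+\mu)\le1/8$. Moreover $e^{\eps t}|S(t-t_0)\xi(0)|\le\frac\Delta4P(s)$. Hence, with an absolute constant $c_2\geq 1$,
\begin{equation}\label{step}
e^{\eps t}|u(t)|\le\Big(1-\frac\Delta4+c_2Z\Big)P(s)+c_2(1+Z)\tau^{1/8}(P(t)-P(s)).
\end{equation}
Define
\[
k=\big\lceil(2c_2(1+Z))^8\big\rceil,\qquad\beta=(c_2Z-\Delta/4)^+,\qquad\zeta=2k\beta ,
\]
with $\zeta=\infty$ where $Z=\infty$, and take $\tau=1/k$. Suppose that $P(t)>R_0e^{\eps t}$. Applying \eqref{step} at all times in $[s,t]$, we find $P(t)\le(1+\beta)P(s)+\frac12(P(t)-P(s))$, that is,
\begin{equation}\label{Pstep}
P(t)\le(1+2\beta)P(s).
\end{equation}

\emph{Step 3: iteration.} Let $s_*$ be the last time in $[t_0,0]$ at which $P(s)=R_0e^{\eps s}$, and put $s_*=t_0$ if there is no such time. Using \eqref{Pstep} at most $k$ times, we see that $\log P$ increases by at most $\zeta(\theta_{r_0}\omega)$ on $[r_0,r_0+1]\cap[s_*,0]$. Integration over $r_0\in[s_*-1,0]$ gives
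\[
P(0)\le P(s_*)\exp\int_{s_*-1}^0\zeta(\theta_r\omega)\,dr .
\]
Here either $P(s_*)=R_0e^{\eps s_*}$, or $s_*=t_0$ and $P(s_*)=4\Delta^{-1}e^{\eps t_0}\|\xi\|_\mu$. Since $\|u_0\|_\mu\le e^{\eps\mu}P(0)\le2P(0)$, this proves \eqref{est}.

\emph{Step 4: the mean of $\zeta$.} Let $\sigma=C_G\sqrt q$. Condition \eqref{cond} says that $\Delta>c_0\sigma\sqrt{\log(e+\mu)}$, and in particular $\sigma\le1$. By Lemma \ref{fluct}, $\|Z\|_{L^p}\le c\sigma\sqrt p$ for all $p\ge1$. Therefore $\PP(\beta>0)\le2\exp(-\Delta^2/(c\sigma^2))$. By H\"older's inequality,
\[
\EE\zeta\le c\,\|(1+Z)^8\|_{L^3}\|Z\|_{L^3}\,\PP(\beta>0)^{1/3}\le c\,\sigma e^{-\Delta^2/(c\sigma^2)}\le\frac{c\,\Delta}{c_0}(e+\mu)^{-c_0^2/c}.
\]
This is smaller than $\eps$ if the absolute constant $c_0$ is large enough.
\end{proof}

By the ergodic theorem there is an invariant set of full measure on which $r\mapsto\zeta(\theta_r\omega)$ is locally integrable and $\int_0^t\zeta(\theta_r\omega)\,dr=t\,\EE\zeta+o(|t|)$ as $t\to\pm\infty$. From now on $\Omega$ denotes this set.

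\begin{lemma}\label{absorbing}
The radius $R(\omega)=2R_0\sup_{\tau\ge0}\eE(\tau,\omega)$ is finite and tempered, and the closed centered ball $B_0(\omega)$ of this radius is absorbing.
\end{lemma}

\begin{proof}
Put $\alpha=\eps-\EE\zeta>0$. For every $\omega$ and $\delta\in(0,\alpha)$ there is $C(\omega,\delta)$ such that
\[
\log\eE(\tau,\theta_s\omega)\le-(\alpha-\delta)\tau+2\delta|s|+C(\omega,\delta)\qquad\text{for }\tau\ge0,\ s\in\RR .
\]
Thus $R$ is finite and tempered, and $\eE(t,\omega)$ decays exponentially in $t$. If $\xi\in D(\theta_{-t}\omega)$ with $D\in\dD$, the second entry in \eqref{est} tends to zero uniformly in $\xi$, while the first is positive.
\end{proof}

Let $\vV$ be the space of those $x\in C^{1/8}([-\mu,0];H)$ which are bounded with values in $D((-A)^{1/8})$, equipped with the sum of the two norms. By the Arzel\`a--Ascoli theorem it is compactly embedded in $C_\mu$.

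\begin{lemma}\label{compact}
Let $T=\mu+1$. Then $\phi(T,\omega,\cdot)$ maps bounded subsets of $C_\mu$ into bounded subsets of $\vV$, and there is a compact absorbing set $B\in\dD$. If {\rm(H1)} holds globally, there is a random variable $L\ge1$ with $\EE\log L<\infty$ such that
\begin{equation}\label{smooth}
\|\phi(T,\omega,\xi)-\phi(T,\omega,\tilde\xi)\|_\vV\le L(\omega)\|\xi-\tilde\xi\|_\mu\qquad\text{for all }\xi,\tilde\xi\in C_\mu .
\end{equation}
\end{lemma}

\begin{proof}
The segment $u_T$ involves only times $t\ge1$. Hence Lemma \ref{convlemma} gives $\|u_T\|_\vV\le C(\|\xi\|_\mu+[Y^u]_{0,T})$, and the same estimate holds for the difference of two solutions. The first assertion follows from \eqref{Yhol} and the bound on $u$ in the proof of Theorem \ref{rds}. In the global case \eqref{Yhol} and \eqref{lip} give \eqref{smooth} with $\log L=C(1+\nN_{0,T+1})^8$, which is integrable by Lemma \ref{integral}(i).

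Let $B(\omega)$ be the closure of $\phi(T,\theta_{-T}\omega,B_0(\theta_{-T}\omega))$. It is compact, and it is absorbing by the cocycle property. It is a random set because $\phi$ is continuous and $C_\mu$ is separable. By \eqref{est} it lies in the ball of tempered radius $R(\omega)(1+4\Delta^{-1}R_0^{-1}R(\theta_{-T}\omega))$.
\end{proof}

We can now prove the main result, which we state for general $\lambda$.

\begin{theorem}\label{main}
Assume \eqref{dini}, {\rm(H1)}, {\rm(H2)} and \eqref{cond}, with $\Lambda$ given by \eqref{Lambda}. Then, on an invariant set of full measure, the random dynamical system generated by \eqref{eq} has a unique random attractor $\aA$. If {\rm(H1)} holds globally, the fractal (upper box-counting) dimension of $\aA(\omega)$ in $C_\mu$ is almost surely bounded by a finite deterministic constant.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorem \ref{abstract} and Lemma \ref{compact}. For the dimension, choose $\delta>0$ with $\log\delta+\EE\log L=-1$. Cover the unit ball of $\vV$ by $M<\infty$ sets of $C_\mu$-diameter at most $\delta$. By \eqref{smooth}, the image under $\phi(T,\omega,\cdot)$ of a set of diameter $d$ is covered by $M$ sets of diameter at most $\delta L(\omega)d$. Since $\aA$ is invariant, it is contained in $B_0$, and $\aA(\omega)$ is covered by $M^n$ sets of diameter at most
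\[
d_n=2R(\theta_{-nT}\omega)\prod_{j=1}^n\delta L(\theta_{-jT}\omega).
\]
By temperedness and the ergodic theorem, $n^{-1}\log d_n\to-1$ almost surely. The dimension is therefore at most $\log M$.
\end{proof}

The following consequence contains the attractor theorem of \cite{BGS}.

\begin{corollary}\label{sublinear}
Assume \eqref{dini}, {\rm(H1)} and {\rm(H2)}, and suppose that
\[
\limsup_{\|x\|_\mu\to\infty}\frac{|F(x)|}{\|x\|_\mu}<\lambda,\qquad\lim_{\|x\|_\mu\to\infty}\frac{\|G(x)\|}{\|x\|_\mu}=0 .
\]
Then the conclusions of Theorem \ref{main} hold, whatever the values of $\mu$, $Q$ and $C_K$.
\end{corollary}

\begin{proof}
By enlarging $R_0$ we can achieve (H2) with a fixed $C_F<\lambda$, the same $C_K$ and an arbitrarily small $C_G$. By \eqref{dini} and dominated convergence, $\Lambda(C_G,C_K)\to0$ as $C_G\to0$. So \eqref{cond} holds.
\end{proof}

The strict inequality for $F$ is needed. If $F(x)=\lambda x(0)$ and $G=0$, every multiple of $e_1$ is an equilibrium, and there is no attractor.

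\section{Optimality of the conditions}

We show first that \eqref{dini} is the exact amount of time regularity required for a flow.

\begin{theorem}\label{nodini}
Let $\dim H=\infty$, $U=\RR$, $Q=1$, and suppose that $m$ violates \eqref{dini}. Then there is a bounded $G$, satisfying {\rm(H1)} globally with $F=0$, such that every version of the It\^o solution map $\xi\mapsto u(\mu/2)$ is almost surely unbounded in every neighborhood of $0$. In particular \eqref{eq} does not generate a continuous random dynamical system.
\end{theorem}

\begin{proof}
Put $\tau_n=2^{-n}\mu/4$ for $n\ge0$. Let $\tilde m$ be the piecewise linear interpolant of $m$ at these points, constant on $[\tau_0,\infty)$. It is concave, so $\tilde m(h)=\sum_na_n(h\wedge\tau_n)$ with $a_n\ge0$. We have $\tilde m\le m$, and $\tilde m\ge m/2$ on $[0,\tau_0]$. Since $\int_0^\infty(h\wedge\tau)h^{-3/2}dh=4\sqrt\tau$, it follows that $\sum_na_n\sqrt{\tau_n}=\infty$.

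The functions $\chi_j(z)=1\wedge(4\langle z,e_j\rangle-3|z|)^+$ on $H$ are $7$-Lipschitz, and at every point at most one of them is nonzero. Moreover $\chi_j(re_i)=r\delta_{ij}$ for $0\le r\le1$. Let $(\varsigma^j)_{j\ge1}$ be a list of all finite sequences of signs, each continued by zeros. Define
\[
f_n=\sum_j\varsigma^j_n\chi_j,\qquad G(x)=e_1\sum_na_n\int_0^{\tau_n}f_n(x(s-\mu))\,ds .
\]
The $f_n$ are $14$-Lipschitz and bounded by $1$. An interval of length $\tau_n$ and its translate by $h$ differ by a set of measure $2(h\wedge\tau_n)$. Hence $G$ is bounded and satisfies (H1) globally.

Let $T=\mu/2$ and $\xi(0)=0$. For $r\le T$, the value $G(u_r)$ depends only on the restriction of $\xi$ to $[-\mu,-\mu/4]$. If only finitely many $f_n\circ\xi$ are nonzero, the stochastic Fubini theorem gives, almost surely,
\[
\langle u(T),e_1\rangle=\sum_na_n\int_0^{3\mu/4}f_n(\xi(s-\mu))B_n(s)\,ds,
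\]
where $B_n(s)=\int_{[s-\tau_n,s]\cap[0,T]}e^{-\lambda(T-r)}d\omega(r)$. Fix a rational $\delta\in(0,1]$. Consider the countably many polygonal paths $\xi$ with $\xi(0)=0$ which move between $0$ and the points $\delta e_j$ along the segments joining them, with breakpoints at rational multiples of $\mu$. Given $N$, such paths make $f_n(\xi(\cdot-\mu))$ arbitrarily close in $L^1(0,3\mu/4)$ to $\delta\sgn B_n$ for all $n\le N$, and zero for $n>N$. The supremum of $\langle u(T),e_1\rangle$ over these paths is thus at least $\delta\sum_na_n\int|B_n|\,ds$.

The integral $\int|B_n|\,ds$ has mean at least $\sqrt{\tau_n}/C$. Its variance is at most $C\tau_n^2$, because $B_n(s)$ and $B_n(s')$ are independent for $|s-s'|>\tau_n$. By Chebyshev's inequality and the Borel--Cantelli lemma it exceeds half of its mean for all large $n$. So the series diverges almost surely.
\end{proof}

From now on $m(h)=h$. We say that \eqref{eq} is \emph{of type} $(C_F,C_G,C_K)$ if $\frac d{dt}G(u_t)=K(u_t)$ for all continuous $u$, if $F,G,K$ are globally Lipschitz continuous, and if
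\[
|F(x)|\le C_F\|x\|_\mu,\qquad\|G(x)\|\le C_G\|x\|_\mu,\qquad\|K(x)\|\le C_K\|x\|_\mu .
\]
In our examples $H$ is finite dimensional and $A=-\mathrm{id}$, so that $\lambda=1$. They satisfy all the hypotheses of the existence theory in \cite{BGS}. To exclude an attractor we use the following remark. If a random attractor exists, then, since $\theta_t$ preserves $\PP$, the variables $\sup_{\|\xi\|_\mu\le2}\|\phi(t,\omega,\xi)\|_\mu$ remain bounded in probability as $t\to\infty$.

\begin{theorem}\label{second}
Let $C_F'\in[0,1)$ and $\kappa>0$ satisfy $C_F'+\gamma_Q\kappa>1$. There is $\vartheta=\vartheta(C_F',\kappa,Q)>0$ with the following property. If
\[
C_F>C_F',\qquad C_GC_K=\kappa^2,\qquad C_G/C_K\le\vartheta\,(\mu\wedge1),
\]
then there is an equation of type $(C_F,C_G,C_K)$ in $H=\RR^8$, with $A=-\mathrm{id}$, which has no random attractor. If moreover $C_F<1$ and $C_G$ is small enough, depending on $C_F,\mu,Q$, then this equation satisfies
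\begin{equation}\label{ms}
\EE\|u_t\|_\mu^2\le Ce^{-(1-C_F)t}\|\xi\|_\mu^2\qquad\text{for all }\xi\in C_\mu,\ t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\eps\in(0,1/4)$ so small that, with $\Lambda=\gamma_Q\kappa/(1+4\eps)$,
\[
2\alpha:=(1-3\eps)\Lambda-(1-C_F')>0 .
\]
Put
\[
a=\frac{C_G}{1+4\eps},\quad b=\frac{C_K}{1+4\eps},\quad t_1=\frac ab,\quad\ell=\frac{t_1}\eps,\quad\delta=\ell\log\frac1\eps,\quad c_*=1+4\Lambda .
\]
The symbols $\kK,\Xi,X$ refer to these $a,b$, and $\Lambda=\Lambda(a,b)$. We fix a number $\tau\le1/(2c_*)$, small in terms of $\alpha$ and $\Lambda$ as required in Step 4. As $\vartheta\to0$, the numbers $t_1$, $\delta$, $\delta/\mu$ and $a=\sqrt{ab\,t_1}$ tend to zero. In particular we may assume $\delta<\mu\wedge\tau$.

\emph{Step 1: a finite list of integrands.} Let $\Xi^0$ be the supremum of $\int\langle g,d\omega\rangle$ over the smooth $g\in\kK$ with compact support in $(0,\tau-\delta)$. These are uniformly dense among the elements of $\kK$ on $[0,\tau-\delta]$ vanishing at both endpoints. By \eqref{glue} and scaling,
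\[
\EE\,\Xi^0\ge\Lambda(\tau-\delta-2t_1)-2a\sqrt{t_1}f(1).
\]
The right-hand side tends to $\Lambda\tau$ as $\vartheta\to0$. The concentration inequality \eqref{conc} applies also to $\Xi^0$, and $\EE X\to0$. If $\vartheta$ is small, we can therefore select finitely many such functions $g_1,\dots,g_n$ so that the event
\begin{equation}\label{good}
\max_i\int_0^\tau\langle g_i,d\omega\rangle\ge(1-\eps)\Lambda\tau,\qquad\sup_{0\le s\le t\le\tau}\Xi(s,t)\le2\Lambda\tau
\end{equation}
has probability larger than $1/(1+\alpha)$. Call the block $[j\tau,(j+1)\tau]$ \emph{good} if $\theta_{j\tau}\omega$ satisfies \eqref{good}. Let $i_j$ be a maximizing index for a good block, and let $i_j=0$ for the other blocks. Put $g_0=0$ and $\eta_i=g_i'+g_i/\ell$. Then $|\eta_i|\le(1+\eps)b$.

\emph{Step 2: a flow producing every sequence.} Smale's horseshoe with $n+1$ legs \cite{Sm} is a smooth diffeomorphism of the two-sphere, together with disjoint compact sets $B_0,\dots,B_n$, such that every sequence in $\{0,\dots,n\}$ is the itinerary of some point. Let $M$ be its mapping torus of height $\tau$, with the suspension flow. Choose smooth functions $\chi_i$ with values in $[0,1]$ and disjoint supports such that $\chi_i=1$ on $B_i$. Then $\bar\eta(z,t)=\sum_i\chi_i(z)\eta_i(t)$ is a smooth function on $M$. Embed the compact three-manifold $M$ in the unit sphere $S^6\subset\RR^7$, and extend the vector field and $\bar\eta$ to $S^6$. We obtain a smooth tangent field $V$ and a smooth $\bar\eta:S^6\to U$, with $|\bar\eta|\le(1+\eps)b$, having the following property. For every sequence $(i_j)_{j\ge0}$ there is an orbit $p(\cdot)$ of $V$ with
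\begin{equation}\label{orbit}
\bar\eta(p(j\tau+t))=\eta_{i_j}(t)\qquad\text{for }0\le t\le\tau,\ j\ge0 .
\end{equation}

\emph{Step 3: the coefficients.} Write $u=(v,y)\in\RR\times\RR^7$ and $p=y/|y|$. Let $\chi:(0,\infty)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[1/20,20]$. For a small $\beta\in(0,1)$ define, when $v>0$ and $y\ne0$,
\[
\eta(u)=\chi\Big(\frac{|y|}{\beta v}\Big)\bar\eta(p),\qquad
\Phi(u)=\chi\Big(\frac{|y|}{\beta v}\Big)\big[y+|y|V(p)+4c_*(\beta v-|y|)p\big],
\]
and set both equal to zero elsewhere. They are smooth away from the origin and positively homogeneous of degrees $0$ and $1$. So $\Phi$ is Lipschitz continuous. Moreover $|\Phi(u)|\le C\beta|v|$ with $C$ independent of $\beta$. Define
\[
F(x)=(C_F'v,\Phi(v,y)),\qquad\text{where }(v,y)=x(0).
\]
If $\beta$ is small, then $|F(x)|\le C_F|x(0)|$.

Let $\psi$ be smooth, concave and nondecreasing, with $\psi(r)=r$ for $r\le(1+\eps)a$, and constant for $r\ge(1+2\eps)a$. The map $\Pi(z)=\psi(|z|)z/|z|$ on $U$ has a Lipschitz derivative of norm at most $1$. Both $|\Pi(z)|$ and $|D\Pi(z)z|$ are at most $(1+2\eps)a$. For $R>0$ put
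\[
\eta^R(u)=\eta(u)\one_{\{R<v\}},\qquad z_R(x)=\int_{-\delta}^0e^{s/\ell}\eta^R(x(s))\,ds,\qquad G(x)=\int_0^\infty\Pi(z_R(x))\,dR .
\]
We regard $G(x)\in U$ as the operator $w\mapsto(\langle G(x),w\rangle,0)$. Since $e^{-\delta/\ell}=\eps$, Fubini's theorem shows that $G(u_t)-G(u_s)=\int_s^tK(u_r)\,dr$ with
\[
K(x)=\int_0^\infty D\Pi(z_R(x))\Big[\eta^R(x(0))-\eps\,\eta^R(x(-\delta))-\frac{z_R(x)}\ell\Big]dR .
\]
The integrands of $G$ and $K$ vanish for $R\ge\|x\|_\mu$. They are bounded by $(1+2\eps)a\le C_G$ and by $(1+\eps)^2b+\eps(1+2\eps)b\le C_K$, respectively. This gives the growth bounds, and it shows that
\begin{equation}\label{layer}
r\mapsto\Pi(z_R(u_r))\quad\text{belongs to }2\kK\text{ for every }R\text{ and every continuous }u .
\end{equation}
By the homogeneity of $\eta$,
\[
\int_0^\infty|\eta^R(u)-\eta^R(\tilde u)|\,dR\le(|u|\wedge|\tilde u|)\,|\eta(u)-\eta(\tilde u)|+C|v-\tilde v|\le C|u-\tilde u| .
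\]
Both integrands are Lipschitz functions of the uniformly bounded quantities $z_R(x)$, $\eta^R(x(0))$ and $\eta^R(x(-\delta))$. Hence $G$ and $K$ are globally Lipschitz continuous, and the equation is of the required type.

\emph{Step 4: growth.} Given $\omega$, take the sequence $(i_j)$ of Step 1, an orbit $p(\cdot)$ as in \eqref{orbit}, and the constant initial function $\xi=(1,\beta p(0))$. Then $\|\xi\|_\mu\le2$ and $\eta(\xi)=0$. Let $t_*$ be the first time at which $v=0$ or $|y|/(\beta v)\notin(1/20,20)$. Up to time $t_*$ we have $y/|y|=p(t)$ and
\begin{equation}\label{vy}
dv=-(1-C_F')v\,dt+\langle G(u_t),d\omega\rangle,\qquad\frac d{dt}|y|=4c_*(\beta v-|y|).
\end{equation}
In particular $\eta(u(t))$ is given by \eqref{orbit}, and it vanishes during the last $\delta$ units of time of every block. On a block that is not good we thus have $G(u_t)=0$, and $v$ decays at the rate $1-C_F'\le1$.

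Consider a good block. Shift it to $[0,\tau]$ and write $g=g_{i_j}$, extended by zero. For a time $t\le\tau$ not beyond $t_*$, let $v_-$ and $v_+$ be the minimum and maximum of $v$ on $[0,t]$. Let $r\in[0,t]$. If $R\ge v_+$, then $z_R(u_r)=0$. If $R<v_-$, then $z_R(u_r)=g(r)-\eps g(r-\delta)$, and $\Pi$ leaves this vector unchanged. By \eqref{layer}, on $[0,t]$,
\[
G(u_\cdot)\in2v_+\kK,\qquad G(u_\cdot)-v_-\big(g-\eps g(\cdot-\delta)\big)\in2(v_+-v_-)\kK .
\]
The first relation, \eqref{good} and \eqref{vy} give $v_+-v_-\le c_*\tau v_+$. If $t=\tau$, the second gives
\begin{align*}
v(\tau)-v(0)&\ge-(1-C_F')\tau v_++(1-3\eps)\Lambda\tau v_--4\Lambda\tau(v_+-v_-)\\
&\ge\big(2\alpha\tau-O(\tau^2)\big)v(0),
\end{align*}
where the implied constant depends only on $\Lambda$. We choose $\tau$ so small that this implies $v(\tau)\ge e^{\alpha\tau}v(0)$.

Within any block, $v$ varies by a factor of at most $(1-c_*\tau)^{-1}\le e^{2c_*\tau}$. Hence $|\log v(t)-\log v(s)|\le2c_*|t-s|+2$ up to time $t_*$. By \eqref{vy}, $|y(t)|/\beta$ is the average of $v((t-\rho)^+)$ with respect to $4c_*e^{-4c_*\rho}d\rho$. Therefore
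\[
\frac1{15}<\frac2{3e^2}\le\frac{|y(t)|}{\beta v(t)}\le2e^2<15 ,
\]
and consequently $t_*=\infty$. So $\log v$ gains at least $\alpha\tau$ on a good block and loses at most $\tau$ on any other. The blocks are independent, and each is good with probability larger than $1/(1+\alpha)$. By the law of large numbers, $\sup_{\|\xi\|_\mu\le2}\|\phi(t,\omega,\xi)\|_\mu$ grows exponentially almost surely. There is thus no random attractor.

\emph{Step 5: stability in mean square.} Let $\xi$ be deterministic and $\alpha'=1-C_F>0$. It\^o's formula and $|F(x)|\le C_F|x(0)|$ give
\[
d|u|^2\le\big(-2\alpha'|u|^2+qC_G^2\|u_t\|_\mu^2\big)dt+2\langle u,G(u_t)\,dW\rangle .
\]
The quantity $M_T=\sup_{t\le T}e^{\alpha't}\EE\|u_t\|_\mu^2$ is finite, and we get $e^{\alpha't}\EE|u(t)|^2\le\|\xi\|_\mu^2+qC_G^2M_T/\alpha'$ for $t\le T$. With $s=(t-\mu)^+$, the Burkholder--Davis--Gundy inequality yields
\[
\EE\sup_{[s,t]}|u|^2\le2\EE|u(s)|^2+cqC_G^2\int_s^t\EE\|u_r\|_\mu^2\,dr .
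\]
Together these give $M_T\le C\|\xi\|_\mu^2+CC_G^2M_T$, where $C$ depends only on $C_F,\mu,Q$. For small $C_G$ this is \eqref{ms}.
\end{proof}

Theorems \ref{main} and \ref{second} locate the borderline exactly in the following regime. Fix $\lambda,\mu,Q$, a number $C_F\in(0,\lambda)$ and $\kappa=\sqrt{C_GC_K}$, and let $C_G$ be sufficiently small. If $C_F+\gamma_Q\kappa<\lambda$, every equation of type $(C_F,C_G,C_K)$ has a random attractor. If $C_F+\gamma_Q\kappa>\lambda$, some equation of this type has none.

The third term of \eqref{new} is needed as well.

\begin{theorem}\label{third}
Let $H=U=\RR$, $A=-1$, $Q=1$ and $\mu\ge5$. There is an absolute constant $c_3$ such that, if $a\sqrt{\log(e+\mu)}\ge c_3$, some equation of type $(0,a,10a/\mu)$ has no random attractor.
\end{theorem}

\begin{proof}
Put $n=\lfloor\mu/5\rfloor\ge\mu/10$ and $F=0$, and define
\[
N(x,s)=\max_{[s-4n,s-n]}|x|,\qquad G(x)=\frac an\int_{-n}^0N(x,s)\,ds .
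\]
Then $K(x)=\frac an(N(x,0)-N(x,-n))$, and the equation is of the stated type. Take $\xi=1$ and let $r_k$ be the maximum of $|u(j)|$ over the integers $j\in(kn,(k+1)n]$, so that $r_{-3}=1$.

Let $k\ge-3$. For $t\in[(k+3)n,(k+4)n]$ we have $G(u_t)\ge ar_k$. If $j\ge0$ is an integer and $t\in[j,j+1]$, then $G(u_t)$ is $\fF_j$-measurable. Hence, for $(k+3)n\le j<(k+4)n$, the variable $u(j+1)$ is Gaussian given $\fF_j$, with standard deviation at least $ar_k\sqrt{(1-e^{-2})/2}\ge ar_k/2$. Let $\mathsf n_1,\dots,\mathsf n_n$ be independent standard normal variables. Conditioning $n$ times, we obtain
\[
\PP\big(r_{k+3}\le zar_k/2\,\big|\,\fF_{(k+3)n}\big)\le\PP\Big(\max_{i\le n}|\mathsf n_i|\le z\Big)\qquad\text{for }z>0 .
\]
Thus $\log r_{3k}$ stochastically dominates a random walk with steps distributed as $\log(\frac a2\max_i|\mathsf n_i|)$. Their mean is at least $\log a+\frac12\log\log(e+\mu)-c$, which is positive if $c_3$ is large. So $r_{3k}\to\infty$ in probability. As $r_k\le\|u_{(k+1)n}\|_\mu$, there is no random attractor.
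\end{proof}

In the next statement we assume $C_G\le\mu C_K$. This is a natural normalization. Indeed, a continuous path can lead from the segment $0$ to a given segment $x$ in any time larger than $\mu$, without exceeding $\|x\|_\mu$. So (H2) implies $\|G(x)-G(0)\|\le\mu C_K(R_0\vee\|x\|_\mu)$, and after enlarging $R_0$ any $C_G>\mu C_K$ is admissible.

\begin{corollary}\label{twosided}
Let $U=\RR$ and $Q=1$. For positive $\lambda,\mu,C_F,C_G,C_K$ with $C_G\le\mu C_K$ put
\[
\Theta=\frac1\lambda\Big(C_F+\sqrt{C_GC_K}+C_G\sqrt{\lambda\log(e+\lambda\mu)}\Big).
\]
There are absolute constants $0<c_-<c_+$ with the following properties. If $\Theta\le c_-$, every equation of type $(C_F,C_G,C_K)$ with these values of $\lambda$ and $\mu$ has a random attractor. If $\Theta\ge c_+$, some such equation has none.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}. For the second let $\lambda=1$. If $C_F\ge1$, use the example after Corollary \ref{sublinear}. If $\mu\ge5$ and $C_G\sqrt{\log(e+\mu)}\ge10c_3$, use Theorem \ref{third} with $a=C_G/10$.

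In the remaining cases $C_F<1$. If $\mu\ge5$, the third term of $\Theta$ is less than $10c_3$. If $\mu<5$, then $C_G^2\le5C_GC_K$. In both cases $C_GC_K$ is as large as we wish once $c_+$ is large. Also $C_G/C_K\le5(\mu\wedge1)$: this is clear for $\mu<5$, and otherwise it follows from $C_G/C_K=C_G^2/(C_GC_K)$. Take $C_F'=0$, $\kappa=2/\gamma_Q$ and $\tilde C_G=\kappa^2/C_K$. For large $c_+$ we have $\tilde C_G\le C_G$ and
\[
\frac{\tilde C_G}{C_K}=\frac{\kappa^2}{C_GC_K}\,\frac{C_G}{C_K}\le\vartheta\,(\mu\wedge1).
\]
Theorem \ref{second} applies to $(C_F,\tilde C_G,C_K)$.
\end{proof}

It remains to evaluate the critical constant for scalar noise.

\begin{theorem}\label{constant}
If $U=\RR$ and $Q=1$, then $\gamma_Q=2\,\Gamma(3/4)/\Gamma(1/4)$.
\end{theorem}

\begin{proof}
Take $a=b=1$ and write $\Xi=\Xi(0,T)$. For Lipschitz $g$ we have $\int_0^Tg\,d\omega=[g\omega]_0^T-\int_0^Tg'\omega\,dt$. Let $\rR=\omega([0,T])$, so that $\EE|\rR|=O(\sqrt T)$.

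\emph{Step 1: level sets.} Put $\varsigma_y(t)=\sgn(\omega(t)-y)$, with $\sgn0=1$, and
\[
J_y=\inf_\chi\Big\{\frac12\int_0^T|\varsigma_y-\chi|\,dt+\#\chi\Big\}.
\]
Here $\chi$ runs through the step functions with values $\pm1$, and $\#\chi$ is the number of jumps. Writing $\varsigma_y=(\varsigma_y-\chi)+\chi$ and integrating the second term by parts, we find
\begin{equation}\label{dual}
\frac12\Big|\int_0^Tg'\varsigma_y\,dt\Big|\le J_y+1\qquad\text{for }g\in\kK .
\end{equation}
Since $\omega(t)$ is the sum of the midpoint of $\rR$ and $\frac12\int_\rR\varsigma_y(t)\,dy$, it follows that $\Xi\le\int_\rR J_y\,dy+2|\rR|$.

Conversely, by the Hahn--Banach theorem there are measures $\nu_0,\nu_1$ on $[0,T]$, whose total variations add up to at most $\Xi$, such that $\int g\,d\omega=\int g\,d\nu_0+\int g'd\nu_1$ for all $g\in C^1$. With $\psi(t)=\nu_0([0,t])$, integration by parts shows that $\nu_1=(\psi-\omega)\,dt$. Put $\chi_y=\sgn(\psi-y)$. By the coarea formula,
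\[
\Xi\ge{\rm Var}\,\psi+\int_0^T|\omega-\psi|\,dt\ge\int_\RR\Big(\#\chi_y+\frac12\int_0^T|\varsigma_y-\chi_y|\,dt\Big)dy\ge\int_\rR J_y\,dy .
\]

\emph{Step 2: one level.} Let $g_y$ be the Skorokhod reflection in $[-1,1]$ of $\varsigma_y(0)+\int_0^t\varsigma_y$. For almost every $t$, either $g_y'=\varsigma_y$ and $|g_y|<1$, or $g_y'=0$ and $g_y=\varsigma_y$. Put
\[
V_y=\int_0^T|g_y'|\,dt=|\{t\le T:g_y(t)\ne\varsigma_y(t)\}| .
\]
Then \eqref{dual} gives $V_y/2\le J_y+1$. For the converse, let $\chi(t)$ be the first of the points $\pm1$ visited by $g_y$ in $[t,T]$, and keep $\chi$ constant after the last visit. At a jump of $\chi$ the function $g_y$ equals the old value of $\chi$. Hence $\int_0^Tg_y'\chi\,dt\ge2\#\chi-2$. Also $|\varsigma_y-\chi|=|g_y'|-g_y'\chi$ almost everywhere. It follows that $J_y\le V_y/2+1$.

As $V_y=0$ for $y\notin\rR$, we conclude that $\EE\,\Xi=\frac12\EE\int_\RR V_y\,dy+O(\sqrt T)$. By the symmetry $\omega\mapsto-\omega$,
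\begin{equation}\label{pi}
\EE\,\Xi=\int_0^T\!\!\int_0^\infty\pi_t(x)\,dx\,dt+O(\sqrt T),\qquad\pi_t(x)=\PP\big(g_{\omega(t)-x}(t)<1\big).
\end{equation}

\emph{Step 3: time reversal.} Fix $t$ and $x>0$, and let $y=\omega(t)-x$. Then $B(r)=\omega(t-r)-y$ is a Brownian motion started at $x$, and $I(r)=\int_0^r\sgn B$ equals $\int_{t-r}^t\varsigma_y$. Let $r_0\le t$.

Suppose that $I(r_0)=2$ and $I\ge0$ on $[0,r_0]$. Then $g_y$ visits $1$ during $[t-r_0,t]$, since otherwise $g_y(t)\ge g_y(t-r_0)+2\ge1$. If $t-r$ is the last visit, then $g_y(t)\ge1+I(r)$. So $g_y(t)=1$.

Suppose instead that $I(r_0)<0$ and $I<2$ on $[0,r_0]$. If $g_y$ avoids $-1$ during $[t-r_0,t]$, then $g_y(t)\le1+I(r_0)<1$. Otherwise $g_y(t)\le-1+I(r)<1$, where $t-r$ is the last visit to $-1$.

Therefore $\pi_t(x)$ converges, as $t\to\infty$, to the probability $\pi(x)$ that $I$ leaves $[0,2)$ through the lower end. Moreover $\pi_t(x)$ is bounded by the probability that $B$ hits $0$ before time $2$, which is integrable in $x$. By \eqref{pi}, $\gamma_Q=\int_0^\infty\pi(x)\,dx$.

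\emph{Step 4: the exit probability.} The first zero of $B$ has density $x(2\pi z^3)^{-1/2}e^{-x^2/(2z)}$ at $z$. The integral of this density over $x>0$ is $(2\pi z)^{-1/2}$. If the first zero occurs at a time $z<2$, then $I(z)=z$. Afterwards $I$ is monotone during each excursion of $B$, and along the inverse local time of $B$ at zero it is a symmetric stable process of index $1/2$. We use the following consequence of the exit law of Blumenthal, Getoor and Ray \cite{BGR}. A symmetric stable process of index $\alpha\in(0,2)$ started at $z\in(0,2)$ leaves $(0,2)$ by a jump over the boundary, and it does so downwards with probability $\PP(2\mathsf B>z)$, where $\mathsf B$ has the Beta$(\alpha/2,\alpha/2)$ distribution. With $\alpha=1/2$ we obtain
\[
\gamma_Q=\int_0^2\frac{\PP(2\mathsf B>z)}{\sqrt{2\pi z}}\,dz=\frac2{\sqrt\pi}\,\EE\sqrt{\mathsf B}=\frac2{\sqrt\pi}\,\frac{\Gamma(3/4)\Gamma(1/2)}{\Gamma(1/4)\Gamma(1)}=\frac{2\,\Gamma(3/4)}{\Gamma(1/4)} .\qedhere
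\]
\end{proof}

\end{document}
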